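\documentclass{amsart}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,esint}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\oU}{\overline{\mathbb{U}}}
\newcommand{\oF}{\overline{\mathbb{F}}}
\newcommand{\oG}{\overline{\mathbb{G}}}
\newcommand{\oB}{\overline{\mathbb{B}}}
\newcommand{\oY}{\overline{\mathbb{Y}}}
\newcommand{\dom}{\mathscr{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}

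\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[A Direct Proof of Weighted Maximal Regularity]{A Direct Proof of Weighted Maximal Regularity for Parabolic Boundary Value Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 35K52, 35B65; Secondary: 42B25, 46E35, 46E40}
\keywords{band-limited approximation, Hardy's inequality, inhomogeneous boundary conditions, Lopatinskii-Shapiro condition, maximal regularity, traces, weights}

\begin{abstract}
We give a short proof of Lindemulder's theorem on $L^{q}$-$L^{p}$-maximal regularity, with power weights in time and space, for UMD-valued parabolic problems with inhomogeneous boundary conditions. Boundary data are measured by their rate of approximation by band-limited functions. The trace theorem, the estimate for the Poisson operator and the treatment of rough boundary coefficients then reduce to Hardy's inequality and the maximal inequality in the time variable. No theory of anisotropic function spaces and no $\mathcal{R}$-boundedness estimates or functional calculus for the boundary value problem are needed. The localization argument is included.
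\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The subject of this paper is the initial-boundary value problem
\begin{equation}\label{eq:problem}
\begin{array}{rll}
\partial_{t}u + \cA(x,D,t)u &= f & \mbox{on } \dom \times J, \\
\cB_{j}(x,D,t)u &= g_{j} & \mbox{on } \partial\dom \times J, \quad j=1,\ldots,n, \\
u(0) &= u_{0} & \mbox{on } \dom,
\end{array}
\end{equation}
where $J=(0,T)$ is bounded and $\dom$ is a half-space or a smooth domain with compact boundary. The operator $\cA$ has order $2n$, the operators $\cB_{j}$ have orders $n_{j}<2n$, and their coefficients act on a UMD space $X$. One wants to know exactly which data $(f,g,u_{0})$ belong to a solution in
\[
W^{1}_{q}(J,t^{\mu};L^{p}(\dom,w_{\gamma};X)) \cap L^{q}(J,t^{\mu};W^{2n}_{p}(\dom,w_{\gamma};X)), \qquad w_{\gamma}=\mathrm{dist}(\,\cdot\,,\partial\dom)^{\gamma},
\]
for $p,q \in (1,\infty)$, $\mu \in (-1,q-1)$ and $\gamma \in (-1,p-1)$.

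Without weights the answer is due to Denk, Hieber \& Pr\"uss \cite{DHP2}, following work of Weidemaier \cite{Wei} on second order equations. Meyries \& Schnaubelt \cite{MS} added temporal weights for $q=p$. The general case is the main theorem of Lindemulder \cite[Theorem~3.4]{Lin}. Its most delicate feature is the space for $g_{j}$, which has the form
\begin{equation}\label{eq:intro-space}
F^{\kappa}_{q,p}(J,t^{\mu};L^{p}(\partial\dom;X)) \cap L^{q}(J,t^{\mu};B^{2n\kappa}_{p,p}(\partial\dom;X)).
\end{equation}

The proof in \cite{Lin} identifies \eqref{eq:intro-space} with an anisotropic mixed-norm Triebel-Lizorkin space and extends the trace theory of Johnsen \& Sickel \cite{JS} to such spaces. It further needs $\mathcal{R}$-bounded solution formulae and the $H^{\infty}$-calculus for the half-space problem, adapted from \cite{DHP1,DHP2}, paraproducts for the boundary coefficients, and the localization in \cite{Mey}. The simplest later proof known to us is that of Hummel \& Lindemulder \cite{HL}. It treats the model problem through a theory of Poisson operators on the scales of weighted anisotropic mixed-norm spaces. These scales also underlie the recent trace theorems of Denk \& Roodenburg \cite{DR}.

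Here we prove the theorem without this machinery. We always take the norm of $L^{p}(\R^{d-1};X)$ along the boundary first. What remains is a scalar function of the time $t$, the normal variable $y$ and a dyadic scale $k$, and the argument has three parts.
\begin{itemize}
\item A function $g$ lies in \eqref{eq:intro-space} if and only if it can be approximated at a certain rate by band-limited functions $g_{k}$. The trace theorem and the estimate for the Poisson operator then follow from two Hardy inequalities in $(y,k)$ and the Fefferman-Stein inequality in $t$.
\item All boundary coefficients, including the unbounded ones, are handled by the identity $bg-b_{k}g_{k}=(b-b_{k})g+b_{k}(g-g_{k})$.
\item With a large parameter, one perturbation estimate covers the freezing of coefficients, the lower order terms and the commutators. Since all operators are causal, $J$ need not be subdivided.
\end{itemize}
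Beyond textbook material we use four general results, stated in Section~\ref{subsec:cited}. None of them involves a boundary condition or a spatial trace. The UMD property enters once, through a multiplier theorem for scalar symbols on the whole space.

The individual devices have a history. Describing smoothness by band-limited approximation is Nikol'ski\u{\i}'s method \cite{Nik}, and the large parameter is that of Agranovich \& Vishik \cite{AV}. Lemma~\ref{lem:ode} follows the reduction to a first order system in \cite{DHP1}. The series in Proposition~\ref{prop:whole} imitates Calder\'on \& Zygmund \cite{CZ}, and the averaging in Lemma~\ref{lem:time} goes back to Grisvard \cite{Gri}. Dyadic estimates for Poisson operators appear in \cite{Joh,HL}. Close in spirit to ours is the work of Chen, Liang \& Tsai \cite{CLT}, who treat the unweighted Dirichlet heat equation on the half-space by Littlewood-Paley decompositions and maximal functions. What is new here is the reduction of the whole theorem to the few estimates listed above.

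For domains with compact boundary we prove the theorem of \cite{Lin} as it is stated. For the half-space its statement needs a correction: it is false unless the Lopatinskii-Shapiro condition is also imposed at infinity (Remark~\ref{rmk:halfspace}). We prove the corrected statement.

\emph{Plan of the paper.} Section~\ref{sec:prelim} collects the tools and Section~\ref{sec:main} contains the statement, Theorem~\ref{thm:main}. Traces are treated in Section~\ref{sec:traces} and pointwise multipliers in Section~\ref{sec:mult}. Section~\ref{sec:proof} solves the model problems and completes the proof.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Function Spaces}

The parameters $p,q,\mu,\gamma$ are as in the introduction, and
\[
m:=2n, \qquad \nu := \frac{1+\mu}{q} \in (0,1).
\]
We write $\N=\{0,1,\ldots\}$, $D=-\imath\nabla_{x}$, $x=(x',y)$ and $\R^{d}_{+}=\{y>0\}$. The norm of $L^{r}(\R^{d-1})$, for functions with values in $X$ or $\cB(X)$, is denoted by $\norm{\,\cdot\,}_{r}$. If $d=1$, then $\R^{d-1}$ is a point. A subscript $\mu$ indicates the weight $|t|^{\mu}$. Besov and Triebel-Lizorkin spaces have their usual Littlewood-Paley definition, as in \cite{Lin}. They are defined on $J$ and $\dom$ by restriction and on $\partial\dom$ by charts.

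For $\sigma \in (0,m)$ we put
\begin{align*}
\F &:= L^{q}_{\mu}(J;L^{p}(\dom,w_{\gamma};X)), \\
\U &:= W^{1}_{q,\mu}(J;L^{p}(\dom,w_{\gamma};X)) \cap L^{q}_{\mu}(J;W^{m}_{p}(\dom,w_{\gamma};X)), \\
\G^{\sigma} &:= F^{\sigma/m}_{q,p,\mu}(J;L^{p}(\partial\dom;X)) \cap L^{q}_{\mu}(J;B^{\sigma}_{p,p}(\partial\dom;X)), \\
\I &:= B^{m(1-\nu)}_{p,q}(\dom,w_{\gamma};X).
\end{align*}
The spaces with $\R$ in place of $J$ are called $\oF$, $\oU$, $\oG^{\sigma}$, and $\oB := L^{q}_{\mu}(\R;L^{p}(\partial\dom;X))$. We use norms with a parameter $\eta=2^{N}$, $N \in \N$:
\[
\norm{u}_{\eta} := \norm{\partial_{t}u}_{\oF} + \sum_{|\alpha| \leq m}\eta^{m-|\alpha|}\norm{D^{\alpha}u}_{\oF}, \qquad
\norm{g}_{\sigma,\eta} := \norm{g}_{\oG^{\sigma}} + \eta^{\sigma}\norm{g}_{\oB}.
\]
\emph{Implicit constants never depend on $\eta$.}

Three routine facts are used freely. Higher order reflection extends functions from $\dom$ to $\R^{d}$, boundedly in $L^{p}(w_{\gamma})$ and $W^{m}_{p}(w_{\gamma})$. Restrictions of $C^{\infty}_{c}(\R^{d+1};X)$ are dense in $\oU$. The spatial Sobolev and Besov spaces are invariant under smooth cut-offs and, locally, under changes of charts.

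Fix an even $\phi \in C^{\infty}_{c}(-2,2)$ with $0 \leq \phi \leq 1$ and $\phi=1$ on $[-1,1]$. On $\R^{d-1} \times \R$, with covariables $(\xi',\tau)$, let
\[
T_{k}:=\phi(2^{-mk}\imath\partial_{t}), \qquad T'_{k}:=\phi(2^{-k}|D_{x'}|), \qquad S_{k}:=T_{k}T'_{k},
\]
and $Q_{k}:=\{|\xi'| \leq 2^{k},\, |\tau| \leq 2^{mk}\}$. The symbol of $S_{k}$ equals $1$ on $Q_{k}$ and is supported in $Q_{k+1}$. For $\sigma>0$ and any Banach space $E$ we have the familiar equivalences
\begin{equation}\label{eq:norms}
\begin{split}
\norm{g}_{F^{\sigma/m}_{q,p,\mu}(\R;E)} &\eqsim \norm{g}_{L^{q}_{\mu}(E)} + \norm{(2^{k\sigma}(g-T_{k}g))_{k \geq 0}}_{L^{q}_{\mu}(\ell^{p}(E))}, \\
\norm{h}_{B^{\sigma}_{r,p}(\R^{d-1})} &\eqsim \norm{h}_{r} + \norm{(2^{k\sigma}(h-T'_{k}h))_{k \geq 0}}_{\ell^{p}(L^{r})}.
\end{split}
\end{equation}
Indeed, $g-T_{k}g$ is a tail of the Littlewood-Paley series, so one direction is Young's inequality for sequences. Conversely, the Littlewood-Paley blocks are convolutions of these tails with standard kernels, and (A) below applies. The same holds for $h$, with Young's inequality in place of (A).

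\subsection{Results from the Literature}\label{subsec:cited}

\begin{itemize}
\item[(A)] \emph{The Fefferman-Stein inequality} \cite[Theorem~3.1]{AJ}. The Hardy-Littlewood maximal operator $M$, acting componentwise, is bounded on $L^{q}_{\mu}(\R;\ell^{p})$.

\item[(B)] \emph{Mikhlin's theorem} \cite[Theorem~5.14]{FHL}. Let $X$ be a UMD space and let $w$ satisfy the $A_{p}$-condition over all rectangles in $\R^{d}$ with sides parallel to the axes. There is an $N_{0}$ such that every smooth scalar symbol $a(\xi,\tau)$ defines an operator on $L^{q}_{\mu}(\R;L^{p}(\R^{d},w;X))$ of norm
\[
\lesssim \max_{|\alpha|+i \leq N_{0}} \sup_{\xi,\tau}\, (|\xi|+|\tau|^{1/m})^{|\alpha|+mi}\,|\partial_{\xi}^{\alpha}\partial_{\tau}^{i}a(\xi,\tau)|.
\]
We need the weights $1$, $|y|^{\gamma}$ and $|x|^{\gamma}$. They qualify because they are $A_{p}$-weights in each variable, uniformly in the others.

\item[(C)] \emph{Differences} \cite[Proposition~2.3]{MV14}. For $\kappa \in (0,1)$ and any Banach space $E$,
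$\norm{g}_{F^{\kappa}_{q,p,\mu}(\R;E)} \eqsim \norm{g}_{L^{q}_{\mu}(E)} + \norm{\mathscr{D}g}_{L^{q}_{\mu}}$, where
\[
\mathscr{D}g := \Big(\int_{0}^{\infty}(\rho^{-\kappa}\osc_{\rho}g)^{p}\,\frac{d\rho}{\rho}\Big)^{1/p}, \quad
\osc_{\rho}g(t) := \fint_{t-\rho}^{t+\rho}\norm{g(t')-g(t)}\,dt'.
\]

\item[(D)] \emph{Real interpolation.} The map $u \mapsto u(0)$ is a bounded surjection from $\U$ onto $\I$, and $W^{m}_{p}(\dom,w_{\gamma};X)$ is dense in $\I$. This is the trace method \cite[Section~1.8.2]{Tri} combined with the identity $(L^{p},W^{m}_{p})_{\theta,q}=B^{m\theta}_{p,q}$ for $A_{p}$-weights \cite[Proposition~6.1]{MV12}, which passes from $\R^{d}$ to $\dom$ by reflection.
\end{itemize}

\subsection{Elementary Inequalities}

Let $\Psi_{k}(t):=2^{mk}(1+2^{mk}|t|)^{-2}$, so that $\Psi_{k}*H \lesssim MH$ for $H \geq 0$. A scalar or operator-valued symbol $a(\xi',\tau)$ has \emph{size $A$ at scale $k$} if $a(2^{k}\,\cdot\,,2^{mk}\,\cdot\,)$ is supported in $Q_{2}$ and has $C^{d+2}$-norm $\lesssim A$. Integration by parts then bounds its kernel by a multiple of $A2^{k(d-1)}(1+2^{k}|x'|)^{-d}\Psi_{k}(t)$. By Young's inequality in $x'$, its multiplier operator $\mathrm{op}(a)$ satisfies
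\begin{equation}\label{eq:kernel}
\norm{(\mathrm{op}(a)h)(t)}_{r_{1}} \lesssim A\,2^{k(d-1)(\frac{1}{r_{0}}-\frac{1}{r_{1}})}\,(\Psi_{k}*\norm{h}_{r_{0}})(t), \qquad 1 \leq r_{0} \leq r_{1} \leq \infty.
\end{equation}
Likewise $\norm{T_{k}h}_{r} \lesssim \Psi_{k}*\norm{h}_{r}$ and $\norm{T'_{k}h}_{r} \lesssim \norm{h}_{r}$.

For a Banach space-valued $v \in C^{m}([0,\rho])$ and $i<m$,
\begin{equation}\label{eq:taylor}
\norm{v^{(i)}(0)} \lesssim \fint_{0}^{\rho}\big(\rho^{-i}\norm{v(y)} + \rho^{m-i}\norm{v^{(m)}(y)}\big)\,dy.
\end{equation}
For $\rho=1$ this holds because $v$ differs from its Taylor polynomial of degree $m-1$ by at most $\int_{0}^{1}\norm{v^{(m)}}$, and the coefficients of such a polynomial are controlled by its $L^{1}$-norm. The general case follows by scaling.

Finally, for nonnegative $H$ and $a_{k}$ and for $c>0$ we have the Hardy inequalities
\begin{align}
\sum_{k \geq 0} 2^{-k(1+\gamma)}\Big(\fint_{0}^{2^{-k}}H\,dy\Big)^{p} &\lesssim \int_{0}^{\infty}H^{p}\,y^{\gamma}dy, \label{eq:hardy1}\\
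\int_{0}^{\infty}\Big(\sum_{k \geq 0}a_{k}e^{-c2^{k}y}\Big)^{p}y^{\gamma}dy &\lesssim \sum_{k \geq 0}2^{-k(1+\gamma)}a_{k}^{p}. \label{eq:hardy2}
\end{align}
The first follows from the classical inequality, valid for $\gamma<p-1$, since $\fint_{0}^{2^{-k}}H \leq 2\fint_{0}^{y}H$ for $y \in [2^{-k},2^{1-k}]$. For the second, split $\R_{+}$ into dyadic intervals and apply Young's inequality on $\Z$ with the sequence $2^{i(1+\gamma)/p}e^{-c2^{i}}$, which is summable as $\gamma>-1$.

\section{The Main Result}\label{sec:main}

\subsection{Assumptions on $(\cA,\cB_{1},\ldots,\cB_{n})$}

Let $\dom$ be $\R^{d}_{+}$ or a $C^{\infty}$-domain in $\R^{d}$ with compact boundary. Let $\widehat{\dom}$ be $\overline{\dom}$ if $\dom$ is bounded, and the one-point compactification $\overline{\dom} \cup \{\infty\}$ otherwise. We consider
\[
\cA = \sum_{|\alpha| \leq m}a_{\alpha}D^{\alpha}, \qquad \cB_{j} = \sum_{|\beta| \leq n_{j}}b_{j,\beta}\tr D^{\beta}, \qquad 0 \leq n_{j} \leq m-1,
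\]
where $\tr$ is the trace on $\partial\dom$. Principal parts carry a subscript $\#$, and
\[
\sigma_{j} := m-n_{j}-\frac{1+\gamma}{p}, \qquad \kappa_{j} := \frac{\sigma_{j}}{m} \in (0,1).
\]
\begin{itemize}
\item[(SD)] All $a_{\alpha}$ lie in $L^{\infty}(\dom \times J;\cB(X))$. Those with $|\alpha|=m$ are uniformly continuous and, if $\dom$ is unbounded, converge as $|x| \to \infty$, uniformly in $t$.

\item[(SB)] For each $j$ and $\beta$ there are $s \in [q,\infty)$ and $r \in [p,\infty)$ with
\[
\frac{m}{s}+\frac{d-1}{r} < \sigma_{j}+n_{j}-|\beta|, \qquad \frac{1}{s}<\nu,
\]
such that
\[
b_{j,\beta} \in F^{\kappa_{j}}_{s,p}(J;L^{r}(\partial\dom;\cB(X))) \cap L^{s}(J;B^{\sigma_{j}}_{r,p}(\partial\dom;\cB(X))).
\]
If $\partial\dom$ is not compact, $b_{j,\beta}$ may contain an additional summand in $F^{\kappa_{j}}_{s,p}(J;\cB(X))$ that does not depend on $x'$, and for $|\beta|=n_{j}$ it converges as $|x'| \to \infty$, uniformly in $t$.
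\end{itemize}
The top order coefficients $b_{j,\beta}$ are then continuous, by Lemma~\ref{lem:product}.
\begin{itemize}
\item[(E)] For $x \in \widehat{\dom}$, $t \in \overline{J}$ and $|\xi|=1$, the spectrum of $\cA_{\#}(x,\xi,t)$ lies in the open right half-plane.

\item[(LS)] Let $t \in \overline{J}$ and let $x$ be in the closure of $\partial\dom$ in $\widehat{\dom}$. Rotate the coordinates so that the inner normal at $x$ points in the $y$-direction. For every $h \in X^{n}$ and every $(\xi',\lambda)$ in
\[
Z := \{(\xi',\lambda) \in \R^{d-1} \times \C : \mathrm{Re}\,\lambda \geq 0\} \setminus \{(0,0)\},
\]
exactly one $v \in C^{\infty}([0,\infty);X)$ tends to $0$ at infinity and solves
\[
\lambda v + \cA_{\#}(x,\xi',D_{y},t)v=0, \qquad \cB_{j,\#}(x,\xi',D_{y},t)v(0)=h_{j} \quad (j=1,\ldots,n).
\]
\end{itemize}

\subsection{Statement of the Main Result}

Put $\cB_{j}^{t=0}:=\sum_{\beta}b_{j,\beta}(\,\cdot\,,0)\tr D^{\beta}$ and
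\[
\D := \Big\{ (g,u_{0}) \in \bigoplus_{j=1}^{n}\G^{\sigma_{j}} \oplus \I \;:\; g_{j}(0)=\cB_{j}^{t=0}u_{0} \mbox{ whenever } \kappa_{j}>\nu \Big\}.
\]
We check in Section~\ref{subsec:necessary} that the traces in this definition exist.

\begin{thm}[{cf.\ \cite[Theorem~3.4]{Lin}}]\label{thm:main}
Let $X$ be a UMD space, $p,q \in (1,\infty)$, $\mu \in (-1,q-1)$ and $\gamma \in (-1,p-1)$. Assume \textup{(SD)}, \textup{(SB)}, \textup{(E)}, \textup{(LS)}, and $\kappa_{j} \neq \nu$ for all $j$. Then
\[
u \mapsto \big(\partial_{t}u+\cA u,\ (\cB_{j}u)_{j=1}^{n},\ u(0)\big)
\]
is an isomorphism of Banach spaces from $\U$ onto $\F \oplus \D$. In particular, \eqref{eq:problem} has a unique solution in $\U$ if and only if $(f,g,u_{0}) \in \F \oplus \D$.
\end{thm}

\begin{remark}\label{rmk:halfspace}
If $\partial\dom$ is compact, then (SD) and (SB) are the conditions of \cite{Lin}, while (E) and (LS) follow from the conditions $(\mathrm{E})_{\phi}$ and $(\mathrm{LS})_{\phi}$, $\phi<\frac{\pi}{2}$, used there.

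For $\dom=\R^{d}_{+}$ with $d \geq 2$, the Lopatinskii-Shapiro condition is imposed in \cite{Lin} at finite boundary points only. This does not suffice. Take $X=\C$, $\cA=-\Delta$, $\cB_{1}=e^{-|x'|^{2}}\tr$, $f=0$, $u_{0}=0$ and $g=\theta(t)e^{-|x'|^{2}}$ with $0 \neq \theta \in C^{\infty}_{c}(J)$. All hypotheses of \cite{Lin} hold, but a solution would have the trace $\theta(t)$, which is not $p$-integrable in $x'$. We therefore require (LS) at $x=\infty$ too. The extra summand in (SB), which is absent from \cite{Lin}, allows nonzero limits at infinity and in particular constant coefficients.
\end{remark}

\section{Trace Theory}\label{sec:traces}

\subsection{Approximation by Band-Limited Functions}

In this subsection and the next, $\dom=\R^{d}_{+}$. For a sequence $(h_{k})_{k \geq N}$ of functions on $\R^{d-1} \times \R$ write
\[
[h_{k}]_{\sigma} := \Big\| \Big(\sum_{k \geq N}2^{k\sigma p}\norm{h_{k}(t)}_{p}^{p}\Big)^{1/p} \Big\|_{L^{q}_{\mu}(\R)}.
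\]
Given $g \in \oB$, put $g_{N}:=0$ and $g_{k}:=S_{k-1}g$ for $k>N$, and let $\Delta_{k}g:=g_{k+1}-g_{k}$. Thus $\supp \hat{g}_{k} \subset Q_{k}$ and $g=\sum_{k \geq N}\Delta_{k}g$ in $\oB$.

\begin{lemma}\label{lem:approx}
For $\sigma \in (0,m)$ and $g \in \oB$,
\[
\norm{g}_{\sigma,\eta} \eqsim [g-g_{k}]_{\sigma} \eqsim [\Delta_{k}g]_{\sigma}.
\]
Moreover, $\norm{g}_{\sigma,\eta} \lesssim [g-h_{k}]_{\sigma}$ for every sequence with $h_{N}=0$ and $\supp \hat{h}_{k} \subset Q_{k+1}$. Schwartz functions are dense in $\oG^{\sigma}$.
\end{lemma}
\begin{proof}
By \eqref{eq:norms} and (A), the identity
\begin{equation}\label{eq:split}
g-S_{k}g = (g-T_{k}g)+T_{k}(g-T'_{k}g)
\end{equation}
gives $[g-g_{k}]_{\sigma} \lesssim \norm{g}_{\sigma,\eta}$. Conversely, let $(h_{k})$ be as stated. The term $k=N$ gives $\eta^{\sigma}\norm{g}_{\oB} \leq [g-h_{k}]_{\sigma}$, and $\eta^{\sigma}\norm{g}_{\oB}$ controls the terms with $k \leq N$ in \eqref{eq:norms}. The other terms are controlled by (A) and
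\[
g-T_{k+1}g=(1-T_{k+1})(g-h_{k}), \qquad g-T'_{k+1}g=(1-T'_{k+1})(g-h_{k}).
\]
The second equivalence follows from $g-g_{k}=\sum_{i \geq k}\Delta_{i}g$ and Young's inequality.

Since $(1-S_{i})\Delta_{k}=0$ for $k<i$, (A) and dominated convergence give $S_{i}g \to g$ in $\oG^{\sigma}$ for $g \in \oG^{\sigma}$. As $S_{i}:\oB \to \oG^{\sigma}$ is bounded, $S_{i}g$ is in turn a limit of Schwartz functions.
\end{proof}

Let $\delta_{k}$ be the symbol of $\Delta_{k}$. Let $\tilde{\delta}_{k}$ be the symbol of $S_{N+1}$ if $k=N$, and of $S_{k+1}-S_{k-2}$ if $k>N$. Then $\tilde{\delta}_{k}\delta_{k}=\delta_{k}$. There is a compact set $Z_{0} \subset Z$, independent of $k$ and $N$, such that
\begin{equation}\label{eq:Z0}
\big(2^{-k}\xi',\,2^{-mk}(\eta^{m}+\imath\tau)\big) \in Z_{0} \qquad \mbox{for } (\xi',\tau) \in \supp\tilde{\delta}_{k}.
\end{equation}
Indeed, for $k=N$ the second entry has real part $1$, and for $k>N$ the symbol $\tilde{\delta}_{k}$ vanishes on $Q_{k-2}$.

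\subsection{Spatial Traces}

\begin{prop}\label{prop:trace}
Let $|\beta|<m$ and $\sigma=m-|\beta|-\frac{1+\gamma}{p}$. Then $\norm{\tr D^{\beta}u}_{\sigma,\eta} \lesssim \norm{u}_{\eta}$ for all $u \in \oU$.
\end{prop}
\begin{proof}
We may assume that $u$ is smooth and compactly supported. Write $\beta=(\beta',i)$ and
\[
h:=(\partial_{t}+\eta^{m}+(-\Delta_{x'})^{n})u, \qquad H(y,t):=\norm{h(\,\cdot\,,y,t)}_{p}+\norm{D_{y}^{m}u(\,\cdot\,,y,t)}_{p}.
\]
Let $v:=\Delta_{k}D_{x'}^{\beta'}u$. It arises from $h$ through the symbol $\delta_{k}\xi'^{\beta'}(\eta^{m}+\imath\tau+|\xi'|^{m})^{-1}$, which by \eqref{eq:Z0} has size $2^{k(|\beta'|-m)}$ at scale $k$. Similarly, $D_{y}^{m}v$ arises from $D_{y}^{m}u$ through a symbol of size $2^{k|\beta'|}$. Apply \eqref{eq:taylor} with $\rho=2^{-k}$ to $y \mapsto v(\,\cdot\,,y,t) \in L^{p}$, and then use \eqref{eq:kernel}. This yields
\[
2^{k\sigma}\norm{\Delta_{k}\tr D^{\beta}u(t)}_{p} \lesssim (\Psi_{k}*H_{k})(t), \qquad H_{k}(t):=2^{-k\frac{1+\gamma}{p}}\fint_{0}^{2^{-k}}H(y,t)\,dy.
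\]
By Lemma~\ref{lem:approx}, (A) and \eqref{eq:hardy1},
\[
\norm{\tr D^{\beta}u}_{\sigma,\eta} \lesssim \norm{(H_{k})}_{L^{q}_{\mu}(\ell^{p})} \lesssim \norm{H}_{L^{q}_{\mu}(L^{p}(y^{\gamma}))} \lesssim \norm{u}_{\eta}. \qedhere
\]
\end{proof}

\subsection{Temporal Traces and Extensions}

Fix $\vartheta \in C^{\infty}_{c}(-\frac{T}{2},\frac{3T}{2})$ with $\vartheta=1$ on $J$. Let $\pi(t):=\min\{|t|,2T-t\}$. For a function $g$ on $J$ put $\cE g:=\vartheta\cdot(g \circ \pi)$. Since $\pi(t) \eqsim |t|$ on $(-\frac{3T}{4},\frac{7T}{4})$, the extension operator $\cE$ is bounded on $L^{q}_{\mu}$ and on $W^{1}_{q,\mu}$.

\begin{lemma}\label{lem:time}
Let $E$ be a Banach space, $\kappa \in (0,1)$, $F(I):=F^{\kappa}_{q,p,\mu}(I;E)$ and $g \in F(J)$.
\begin{itemize}
\item[(i)] $\cE:F(J) \to F(\R)$ is bounded.
\item[(ii)] If $\kappa<\nu$, then $t^{-\kappa}g \in L^{q}_{\mu}(J;E)$. If $\kappa>\nu$, then $g(0):=\lim_{t \downarrow 0}\fint_{0}^{t}g$ exists and depends continuously on $g$, and $t^{-\kappa}(g-g(0)) \in L^{q}_{\mu}(J;E)$.
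\item[(iii)] If $t^{-\kappa}g \in L^{q}_{\mu}(J;E)$, then $1_{\R_{+}}\cE g \in F(\R)$. Conversely, if some extension of $g$ in $F(\R)$ vanishes for $t<0$, then $t^{-\kappa}g \in L^{q}_{\mu}(J;E)$.
\end{itemize}
\end{lemma}
By density, $g(0)$ in (ii) is the usual trace at $t=0$.
\begin{proof}
We use (C), and denote an extension of $g$ in $F(\R)$ again by $g$. As $\osc_{\rho} \leq 2\osc_{\rho'}$ for $\rho' \in [\rho,2\rho]$, we have $\osc_{\rho}g \lesssim \rho^{\kappa}\mathscr{D}g$.

(i) For $\rho \leq T/4$, the function $\osc_{\rho}\cE g$ vanishes outside $(-\frac{3T}{4},\frac{7T}{4})$. Inside this interval
\[
\osc_{\rho}\cE g(t) \lesssim \osc_{\rho}g(\pi(t))+\rho\norm{g(\pi(t))},
\]
because $|\pi'|=1$ and $\pi$ is at most two-to-one on $(t-\rho,t+\rho)$. For $\rho>T/4$ use $\osc_{\rho}\cE g \leq M\norm{\cE g}+\norm{\cE g}$.

(ii) Let $G(t):=\fint_{0}^{t}g$ for $t>0$. Then $tG'=g-G$, and
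\[
\norm{g(t)-G(t)} \leq 2\osc_{t}g(t) \lesssim t^{\kappa}\mathscr{D}g(t).
\]
So $t^{\nu-\kappa}\,tG' \in L^{q}(\R_{+},\frac{dt}{t};E)$. H\"older's inequality gives $\norm{G(t)} \lesssim t^{-\nu}\norm{g}_{L^{q}_{\mu}}$. If $\kappa<\nu$, we therefore have $G(t)=-\int_{t}^{\infty}G'$. If $\kappa>\nu$, then $G' \in L^{1}(0,1;E)$, so $g(0)=G(1)-\int_{0}^{1}G'$ and $G(t)-g(0)=\int_{0}^{t}G'$. In both cases the classical Hardy inequality gives the assertion for $G$, and hence for $g$.

(iii) The first claim follows from
\[
\osc_{\rho}(1_{\R_{+}}\cE g)(t) \leq \osc_{\rho}\cE g(t)+1_{\{\rho>|t|\}}\norm{\cE g(t)},
\]
which gives $\mathscr{D}(1_{\R_{+}}\cE g) \lesssim \mathscr{D}\cE g+|t|^{-\kappa}\norm{\cE g}$. If $g$ vanishes for $t<0$, then $\norm{g(t)} \leq 4\osc_{2t}g(t) \lesssim t^{\kappa}\mathscr{D}g(t)$ for $t>0$.
\end{proof}

\section{Pointwise Multipliers}\label{sec:mult}

In this section $\dom=\R^{d}_{+}$. For $s \in [q,\infty]$ and $r \in [p,\infty]$ put
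\[
\omega:=\frac{m}{s}+\frac{d-1}{r}, \qquad \frac{1}{\tilde{s}}:=\frac{1}{q}-\frac{1}{s}, \qquad \frac{1}{\tilde{r}}:=\frac{1}{p}-\frac{1}{r}.
\]

\begin{lemma}\label{lem:sobolev}
If $1/s<\nu$ and $\omega<\sigma<m$, then
$\norm{|t|^{\mu/q}g}_{L^{\tilde{s}}(L^{\tilde{r}})} \lesssim \eta^{\omega-\sigma}\norm{g}_{\sigma,\eta}$.
\end{lemma}
\begin{proof}
Let $a:=\mu/q$, so that $a>-1/\tilde{s}$. We claim that, for $H \geq 0$,
\[
\norm{|t|^{a}\,\Psi_{k}*H}_{L^{\tilde{s}}} \lesssim 2^{mk/s}\norm{|t|^{a}H}_{L^{q}}.
\]
By scaling we may take $k=0$. On each interval $[i,i+1]$, $i \in \Z$, the function $\Psi_{0}*H$ is comparable to a constant, and the $L^{\tilde{s}}$- and $L^{q}$-norms of $|t|^{a}$ are both comparable to $(1+|i|)^{a}$. Since $\ell^{q} \subset \ell^{\tilde{s}}$, the left-hand side is $\lesssim \norm{\Psi_{0}*H}_{L^{q}_{\mu}} \lesssim \norm{H}_{L^{q}_{\mu}}$, as claimed.

Applied to $\Delta_{k}g=S_{k+1}\Delta_{k}g$, the claim and \eqref{eq:kernel} give
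\[
\norm{|t|^{a}\Delta_{k}g}_{L^{\tilde{s}}(L^{\tilde{r}})} \lesssim 2^{k\omega}\norm{\Delta_{k}g}_{\oB} \lesssim 2^{k(\omega-\sigma)}\norm{g}_{\sigma,\eta}.
\]
Now sum over $k \geq N$.
\end{proof}

\begin{defn}\label{def:M}
Let $\sigma>0$ and $l \in \N$ with $\sigma+l<m$. The class $\sM^{\sigma}_{l}$ consists of the finite sums of functions $b:\R^{d-1} \times \R \to \cB(X)$ of the following kind. There are $s \in [q,\infty]$ and $r \in [p,\infty]$ with $\omega<\sigma+l$ and $1/s<\nu$, and functions $b_{k}$ with $b_{0}=0$ and $\supp\hat{b}_{k} \subset Q_{k}$, such that
\[
\norm{(2^{k\sigma}(b-b_{k}))_{k \geq 0}}_{L^{s}(\R;\ell^{p}(L^{r}))} < \infty.
\]
\end{defn}

These classes increase with $l$. They contain the space $C^{\infty}_{b}$ of functions with bounded derivatives of all orders: for $\theta \in C^{\infty}_{b}$ take $s=r=\infty$ and $\theta_{k}=S_{k-1}\theta$, $k \geq 1$, so that $\norm{\theta-\theta_{k}}_{\infty} \lesssim 2^{-km}$. They are also stable under multiplication by such $\theta$. To see this, approximate $\theta b$ by $\theta_{k-1}b_{k-1}$ and use $\theta b-\theta_{k}b_{k}=(\theta-\theta_{k})b+\theta_{k}(b-b_{k})$.

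If $b_{j,\beta}$ satisfies (SB) on $\R^{d-1} \times J$, then
\begin{equation}\label{eq:SBinM}
\cE b_{j,\beta} \in \sM^{\sigma_{j}}_{n_{j}-|\beta|}.
\end{equation}
Indeed, take $b_{k}=S_{k-1}\cE b_{j,\beta}$ and use Lemma~\ref{lem:time}(i), \eqref{eq:norms}, \eqref{eq:split} and (A), all with $(s,0)$ in place of $(q,\mu)$. For a summand independent of $x'$, take $r=\infty$ and $T_{k-1}$ in place of $S_{k-1}$.

\begin{lemma}\label{lem:product}
Let $b \in \sM^{\sigma}_{l}$. Then
\[
\norm{bg}_{\sigma,\eta} \leq c_{\eta}\norm{g}_{\sigma+l,\eta}, \qquad g \in \oG^{\sigma+l},
\]
with finite constants $c_{\eta}$. If $l \geq 1$, then $c_{\eta} \to 0$ as $\eta \to \infty$. If $l=0$, then $b$ is bounded and uniformly continuous, and $\limsup_{\eta}c_{\eta} \leq C\norm{b}_{\infty}$ with $C$ independent of $b$.
\end{lemma}
\begin{proof}
Let $(b_{k})$ be the sum of the sequences belonging to the summands of $b$. Estimates involving $\omega$ are made for each summand separately. By \eqref{eq:kernel} and H\"older's inequality in $t$,
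\[
\norm{b_{k+1}-b_{k}}_{\infty} \lesssim 2^{k\omega}\norm{b_{k+1}-b_{k}}_{L^{s}(L^{r})} \lesssim_{b} 2^{k(\omega-\sigma)}.
\]
Since $\omega-\sigma<l$, the number $\varepsilon_{N}:=\sup_{k \geq N}2^{-kl}\norm{b_{k}}_{\infty}$ is finite. It tends to $0$ if $l \geq 1$. If $l=0$, then $b_{k} \to b$ uniformly, so $b$ is bounded and uniformly continuous and $\varepsilon_{N} \to \norm{b}_{\infty}$.

The product $b_{k}g_{k}$ vanishes for $k=N$ and has Fourier support in $Q_{k+1}$. So Lemma~\ref{lem:approx} gives
\[
\norm{bg}_{\sigma,\eta} \lesssim [bg-b_{k}g_{k}]_{\sigma} \leq [(b-b_{k})g]_{\sigma}+[b_{k}(g-g_{k})]_{\sigma}.
\]
The last term is at most $\varepsilon_{N}[g-g_{k}]_{\sigma+l} \lesssim \varepsilon_{N}\norm{g}_{\sigma+l,\eta}$. By H\"older's inequality and Lemma~\ref{lem:sobolev},
\[
[(b-b_{k})g]_{\sigma} \leq \norm{(2^{k\sigma}(b-b_{k}))}_{L^{s}(\ell^{p}(L^{r}))}\norm{|t|^{\mu/q}g}_{L^{\tilde{s}}(L^{\tilde{r}})} \lesssim_{b} \eta^{\omega-\sigma-l}\norm{g}_{\sigma+l,\eta}.
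\]
This bound is finite, so $bg \in \oB$, and the factor $\eta^{\omega-\sigma-l}$ tends to $0$.
\end{proof}

Let $\oY:=\oF \oplus \bigoplus_{j}\oG^{\sigma_{j}}$, with the norm $\norm{f}_{\oF}+\sum_{j}\norm{g_{j}}_{\sigma_{j},\eta}$. From now on all operator norms refer to the norms with parameter. The following is the only perturbation estimate that we need.

\begin{prop}\label{prop:perturb}
Let $a_{\alpha} \in L^{\infty}$ and $b_{j,\beta} \in \sM^{\sigma_{j}}_{n_{j}-|\beta|}$. Then $(\cA,\cB_{1},\ldots,\cB_{n}):\oU \to \oY$ is bounded, and
\[
\limsup_{\eta \to \infty}\norm{(\cA,\cB_{1},\ldots,\cB_{n})} \leq C\Big(\max_{|\alpha|=m}\norm{a_{\alpha}}_{\infty}+\max_{j}\max_{|\beta|=n_{j}}\norm{b_{j,\beta}}_{\infty}\Big)
\]
with $C$ independent of the coefficients. The same holds on $\R^{d}$, with any weight, if the boundary terms are omitted.
\end{prop}
\begin{proof}
We have $\norm{D^{\alpha}u}_{\oF} \leq \eta^{|\alpha|-m}\norm{u}_{\eta}$. For the boundary terms combine Proposition~\ref{prop:trace} with Lemma~\ref{lem:product}, taking $\sigma=\sigma_{j}$ and $l=n_{j}-|\beta|$.
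\end{proof}

\section{Proof of the Main Result}\label{sec:proof}

\subsection{Necessity of the Conditions on the Data}\label{subsec:necessary}

We extend all coefficients to $t \in \R$ by $\cE$. In a chart that flattens $\partial\dom$, the weight $w_{\gamma}$ is comparable to $y^{\gamma}$. The new coefficient of $\tr D^{\beta}$ is a combination, with smooth factors, of the old coefficients of order at least $|\beta|$. By \eqref{eq:SBinM} it lies in $\sM^{\sigma_{j}}_{n_{j}-|\beta|}$ after a cut-off. A finite atlas, Propositions~\ref{prop:trace} and \ref{prop:perturb} and the operator $\cE$ now show that
\[
\tr D^{\beta} \ \ (|\beta| \leq n_{j}) \quad \mbox{and} \quad \cB_{j} \quad \mbox{map $\oU$ to $\oG^{\sigma_{j}}$ and $\U$ to $\G^{\sigma_{j}}$ boundedly.}
\]
Clearly $\partial_{t}+\cA:\U \to \F$ is bounded, and (D) takes care of $u(0)$.

It remains to verify the compatibility condition. Let $\kappa_{j}>\nu$ and $|\beta| \leq n_{j}$, and write $h_{\beta}:=\tr D^{\beta}u$. By Lemma~\ref{lem:time}(ii), $u \mapsto h_{\beta}(0)$ is bounded from $\U$ to $L^{p}(\partial\dom;X)$. If $u(0)=0$, then $1_{\R_{+}}\cE u \in \oU$, so $t^{-\kappa_{j}}h_{\beta} \in L^{q}_{\mu}$ by Lemma~\ref{lem:time}(iii). As $t^{-\kappa_{j}} \notin L^{q}_{\mu}(J)$, this forces $h_{\beta}(0)=0$. By (D), $h_{\beta}(0)$ is thus a bounded linear function of $u(0) \in \I$. Taking $u$ constant in time, we see that this function is the continuous extension of $\tr D^{\beta}$ from $W^{m}_{p}(\dom,w_{\gamma};X)$ to $\I$. In short, $h_{\beta}(0)=\tr D^{\beta}u(0)$.

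Since $\kappa_{j}>\nu>1/s$, Lemma~\ref{lem:time}(ii) with $(s,0)$ in place of $(q,\mu)$ also defines $b_{j,\beta}(\,\cdot\,,0)$. Hence $(g,u_{0}) \mapsto g_{j}(0)-\cB^{t=0}_{j}u_{0}$ is continuous for local convergence in measure on $\partial\dom$, and $\D$ is a Banach space.

Now let $\varphi$ be one of the finitely many functions $\cB_{j}u$, $h_{\beta}$ and (the summands of) $b_{j,\beta}$. By Lemma~\ref{lem:time}(ii), $\norm{\varphi(t)-\varphi(0)}$ lies in $L^{q}(J,\frac{dt}{t})$ or $L^{s}(J,\frac{dt}{t})$. Because $\frac{dt}{t}$ has infinite mass near $0$, there is a sequence $t_{i} \to 0$, avoiding any given null set, along which all these functions converge to their traces. Passing to the limit in measure in $\cB_{j}u(t_{i})=\sum_{\beta}b_{j,\beta}(t_{i})h_{\beta}(t_{i})$ gives $(\cB_{j}u)(0)=\cB_{j}^{t=0}u(0)$. So the map in Theorem~\ref{thm:main} is bounded from $\U$ into $\F \oplus \D$.

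\subsection{The Model Problem on the Whole Space}

An operator between spaces of functions of $t \in \R$ is \emph{causal} if, for every $a$, it preserves the property of vanishing for $t<a$. Sums, products and norm limits of causal operators are causal.

In this subsection and the next, $\cA=\cA_{\#}$ and $\cB_{j}=\cB_{j,\#}$ have constant coefficients and satisfy (E) and, on the half-space, (LS). Put $L_{\eta}:=\partial_{t}+\eta^{m}+\cA$.

\begin{prop}\label{prop:whole}
On $\R^{d}$ with one of the weights $1$, $|y|^{\gamma}$, $|x|^{\gamma}$, the operator $L_{\eta}:\oU \to \oF$ is invertible. Its inverse is causal and $\norm{L_{\eta}^{-1}} \lesssim 1$.
\end{prop}
\begin{proof}
For $|\alpha| \leq m$, the function
\[
a(\xi,\tau,\eta):=\eta^{m-|\alpha|}\xi^{\alpha}(\eta^{m}+\imath\tau+\cA(\xi))^{-1}
\]
is smooth on $\R^{d+2}\setminus\{0\}$, by (E) and since $m$ is even. By homogeneity $a=a \circ \theta$, where
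\[
\theta:=(\xi/\rho,\tau/\rho^{m},\eta/\rho), \qquad \rho:=(|\xi|^{2m}+\tau^{2}+\eta^{2m})^{1/2m}.
\]
Multiply $a$ by a cut-off that equals $1$ on $\{\rho=1\}$ and is supported in $(-\pi,\pi)^{d+2}\setminus\{0\}$, and expand the result in a Fourier series. This gives
\[
a=\sum_{l \in \Z^{d+2}}c_{l}\,e^{\imath l \cdot \theta}, \qquad c_{l} \in \cB(X),
\]
with rapidly decreasing $\norm{c_{l}}$. By (B), the scalar symbol $e^{\imath l \cdot \theta}$ is a multiplier on $\oF$ of norm $\lesssim (1+|l|)^{N_{0}}$, uniformly in $\eta$. So $a$ is a multiplier, uniformly in $\eta$. Using the equation for $\partial_{t}u$, we obtain $\norm{u}_{\eta} \lesssim \norm{L_{\eta}u}_{\oF}$ for Schwartz functions $u$. As $L_{\eta}$ is a bijection of the Schwartz space, which is dense in $\oU$ and $\oF$, it is invertible.

If $f \in C^{\infty}_{c}$ vanishes for $t<t_{0}$, then the spatial Fourier transform of $u=L_{\eta}^{-1}f$ satisfies $\hat{u}(\xi,t)=e^{-(t-t')(\eta^{m}+\cA(\xi))}\hat{u}(\xi,t')$ for $t'<t<t_{0}$. Letting $t' \to -\infty$ gives $u=0$ for $t<t_{0}$. Causality follows by density.
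\end{proof}

\subsection{The Model Problem on the Half-Space}

For $\zeta=(\xi',\lambda) \in Z$ and $h \in X^{n}$, let $v(y)=K(y,\zeta)h=\sum_{j}K_{j}(y,\zeta)h_{j}$ be the solution given by (LS). Its uniqueness implies
\begin{equation}\label{eq:homog}
K_{j}(y,\rho\xi',\rho^{m}\lambda)=\rho^{-n_{j}}K_{j}(\rho y,\xi',\lambda), \qquad \rho>0.
\end{equation}

\begin{lemma}\label{lem:ode}
The function $K:[0,\infty) \times Z \to \cB(X^{n},X)$ is smooth, and holomorphic in $\lambda$ for $\mathrm{Re}\,\lambda>0$. For each compact subset of $Z$ there is a $c>0$ such that every derivative of $K$ is $O(e^{-cy})$, uniformly on that subset.
\end{lemma}
\begin{proof}
By (E), the coefficient of $D_{y}^{m}$ in $\cA$ is invertible. For $V=(v,D_{y}v,\ldots,D_{y}^{m-1}v)$, the problem in (LS) therefore reads $D_{y}V=\mathsf{A}(\zeta)V$, $\mathsf{B}(\zeta)V(0)=h$, with $\mathsf{A}$ and $\mathsf{B}$ polynomial in $\zeta$. For the companion matrix $\mathsf{A}(\zeta)$, the operator $z-\mathsf{A}(\zeta)$ is invertible whenever $\lambda+\cA(\xi',z)$ is. So by (E) the spectrum of $\mathsf{A}(\zeta)$ avoids $\R$. Let $\Pi(\zeta)$ be the Riesz projection for the upper half-plane. Then
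\begin{equation}\label{eq:contour}
e^{\imath y\mathsf{A}(\zeta)}\Pi(\zeta)=\frac{1}{2\pi\imath}\oint_{\Gamma}e^{\imath yz}(z-\mathsf{A}(\zeta))^{-1}dz,
\end{equation}
where the contour $\Gamma \subset \{\mathrm{Im}\,z>0\}$ can be chosen locally independent of $\zeta$.

If $V(0) \in \ran\Pi(\zeta)$, then $v$ decays by \eqref{eq:contour}. Conversely, suppose that $v$ is bounded. Inequality \eqref{eq:taylor} on $[y,y+\rho]$ and the equation give $\norm{V(y)} \lesssim \rho^{1-m}\norm{v}_{\infty}+\rho\norm{V(y)}$ for $\rho \leq 1$. Choosing $\rho$ small shows that $V$ is bounded. Hence $(1-\Pi)V(0)=e^{-\imath y\mathsf{A}}(1-\Pi)V(y) \to 0$ as $y \to \infty$, that is, $V(0) \in \ran\Pi(\zeta)$.

So (LS) says that $\mathsf{B}(\zeta):\ran\Pi(\zeta) \to X^{n}$ is bijective. Let $\mathsf{C}(\zeta)$ be its inverse. For $\zeta \in Z$ near $\zeta_{0} \in Z$,
\[
\mathsf{C}(\zeta)=\Pi(\zeta)\mathsf{C}(\zeta_{0})\big[\mathsf{B}(\zeta)\Pi(\zeta)\mathsf{C}(\zeta_{0})\big]^{-1},
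\]
since the bracket is close to the identity and the right-hand side is a right inverse of $\mathsf{B}(\zeta)$ with values in $\ran\Pi(\zeta)$. This expression and \eqref{eq:contour} are holomorphic in a complex neighbourhood of $\zeta_{0}$. As $K$ is the first component of $e^{\imath y\mathsf{A}}\Pi\mathsf{C}$, the lemma follows.
\end{proof}

\begin{prop}\label{prop:half}
On $\R^{d}_{+}$ with the weight $y^{\gamma}$, the operator $(L_{\eta},\cB_{1},\ldots,\cB_{n}):\oU \to \oY$ is invertible. Its inverse is causal and has norm $\lesssim 1$.
\end{prop}
\begin{proof}
(I) \emph{The Poisson operator.} For a Schwartz function $g=(g_{1},\ldots,g_{n})$ put
\[
\cK g(\,\cdot\,,y,\,\cdot\,):=\mathscr{F}^{-1}\big[K(y,\xi',\eta^{m}+\imath\tau)\hat{g}\big].
\]
Then $L_{\eta}\cK g=0$ and $\cB_{j}\cK g=g_{j}$. Let $\alpha=(\alpha',i)$ with $|\alpha| \leq m$. By \eqref{eq:homog}, \eqref{eq:Z0} and Lemma~\ref{lem:ode}, the symbol $\tilde{\delta}_{k}\,\xi'^{\alpha'}D_{y}^{i}K_{j}(y,\xi',\eta^{m}+\imath\tau)$ has size $2^{k(|\alpha|-n_{j})}e^{-c2^{k}y}$ at scale $k$. Since $\eta \leq 2^{k}$, \eqref{eq:kernel} gives
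\[
\eta^{m-|\alpha|}\norm{D^{\alpha}\cK g(\,\cdot\,,y,t)}_{p} \lesssim \sum_{j}\sum_{k \geq N}2^{k(m-n_{j})}e^{-c2^{k}y}(\Psi_{k}*\norm{\Delta_{k}g_{j}}_{p})(t).
\]
Apply \eqref{eq:hardy2} in $y$, then (A) in $t$, and use the equation for $\partial_{t}\cK g$. By Lemma~\ref{lem:approx} the result is
\[
\norm{\cK g}_{\eta} \lesssim \sum_{j}[\Delta_{k}g_{j}]_{\sigma_{j}} \lesssim \sum_{j}\norm{g_{j}}_{\sigma_{j},\eta},
\]
and $\cK$ extends to $\bigoplus_{j}\oG^{\sigma_{j}}$.

For $y>0$, \eqref{eq:homog} and Lemma~\ref{lem:ode} show that $K(y,\xi',\eta^{m}+\imath\tau)$ is a Schwartz function of $(\xi',\tau)$, and that it is holomorphic and rapidly decreasing in $\mathrm{Im}\,\tau<0$. Shifting the contour in $\tau$, we see that its inverse Fourier transform vanishes for $t<0$. By density, $\cK g(\,\cdot\,,y,\,\cdot\,)$ is the convolution of $g$ with this kernel for every $g$. So $\cK$ is causal.

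(II) \emph{Existence.} Given $(f,g) \in \oY$, extend $f$ by zero to $\R^{d}$ and let $u_{1}$ be the restriction of $L_{\eta}^{-1}f$ to $\R^{d}_{+}$. Then $u:=u_{1}+\cK(g-\cB u_{1})$ is a solution, where $\cB=(\cB_{1},\ldots,\cB_{n})$. It depends causally on $(f,g)$ and obeys the required bound, by (I) and Propositions~\ref{prop:whole} and \ref{prop:trace}.

(III) \emph{Uniqueness.} Let $L_{\eta}u=0$ and $\cB u=0$. Extend $u$ to $\tilde{u} \in \oU$ over $\R^{d}$ with weight $|y|^{\gamma}$. Since $L_{\eta}\tilde{u}$ vanishes for $y>0$, it is the limit in $\oF$ of functions $f_{i} \in C^{\infty}_{c}(\{y<0\};X)$. The Schwartz functions $u_{i}:=L_{\eta}^{-1}f_{i}$ converge to $\tilde{u}$ in $\oU$. For $y \geq 0$, their Fourier transforms in $(x',t)$ are decaying solutions of the equation in (LS). Hence $u_{i}=\cK\cB u_{i}$ on $\R^{d}_{+}$, and in the limit $u=\cK\cB u=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

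By Section~\ref{subsec:necessary} and the open mapping theorem, we only have to prove bijectivity. Write
\[
P:=(\partial_{t}+\eta^{m}+\cA,\cB_{1},\ldots,\cB_{n}):\oU \to \oY.
\]
All cut-off functions below are smooth, have bounded derivatives and take values in $[0,1]$. They act on $\oU$ and $\oY$ with norms bounded independently of $\eta$, by Leibniz' rule and Lemma~\ref{lem:product}.

(I) \emph{Local inverses.} To each $(x_{0},t_{0}) \in \widehat{\dom} \times \overline{J}$ we attach a model space.
\begin{itemize}
\item If $x_{0} \in \dom$, take $\R^{d}$ with weight $1$.
\item If $x_{0} \in \partial\dom$, take $\R^{d}_{+}$ with weight $y^{\gamma}$, and a chart whose derivative at $x_{0}$ is the rotation in (LS).
\item If $x_{0}=\infty$, take $\R^{d}$ with weight $|x|^{\gamma}$ when $\partial\dom$ is compact, and $\R^{d}_{+}$ with weight $y^{\gamma}$ otherwise.
\end{itemize}
For functions supported near $x_{0}$, the norms over $\dom$ and over the model space are equivalent, uniformly in $\eta$. We identify such functions. On $\R^{d}$ the boundary components are dropped.

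Let $P^{0}$ be the model operator obtained by keeping $\partial_{t}+\eta^{m}$ and freezing the principal parts at $(x_{0},t_{0})$. By Proposition~\ref{prop:whole} or \ref{prop:half}, it has a causal inverse of norm at most some $C_{0}$ independent of $\eta$. Let $\chi$ be a cut-off that equals $1$ near $(x_{0},t_{0})$, and put
\[
\tilde{P}:=P^{0}+\chi\,(P-P^{0}).
\]
The top order coefficients of $P-P^{0}$ are continuous and vanish at $(x_{0},t_{0})$. So if $\supp\chi$ is small enough, Proposition~\ref{prop:perturb} gives $\norm{\chi(P-P^{0})} \leq 1/(2C_{0})$ for all large $\eta$. By the Neumann series, $\tilde{P}$ then has a causal inverse of norm at most $2C_{0}$.

(II) \emph{Patching.} By compactness of $\widehat{\dom} \times \overline{J}$, there are finitely many such $\chi_{i}$ and $\tilde{P}_{i}$, and cut-offs $\varphi_{i}$ and $\psi_{i}$, all independent of $\eta$ in the case of the cut-offs, such that
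\[
\chi_{i}=1 \mbox{ near } \supp\psi_{i}, \qquad \psi_{i}=1 \mbox{ near } \supp\varphi_{i}, \qquad \Phi:=\sum_{i}\varphi_{i}=1 \mbox{ on } \overline{\dom} \times \overline{J}.
\]
Put $R:=\sum_{i}\psi_{i}\tilde{P}_{i}^{-1}\varphi_{i}$. Since $P=\tilde{P}_{i}$ near $\supp\psi_{i}$,
\begin{align*}
PR&=\Phi+W, & W&:=\sum_{i}[\tilde{P}_{i},\psi_{i}]\,\tilde{P}_{i}^{-1}\varphi_{i}, \\
RP&=\Phi+W', & W'&:=-\sum_{i}\psi_{i}\tilde{P}_{i}^{-1}\,[\tilde{P}_{i},\varphi_{i}]\,\psi_{i}.
\end{align*}
The commutators are operators as in Proposition~\ref{prop:perturb} whose top order coefficients vanish, so their norms tend to $0$ as $\eta \to \infty$. Fix $\eta$ so large that $\norm{W},\norm{W'} \leq \frac{1}{2}$. Then $R$, $(1+W)^{-1}$ and $(1+W')^{-1}$ are bounded and causal.

(III) \emph{Existence.} Let $(f,g,u_{0}) \in \F \oplus \D$. By (D) there is a $u^{*} \in \U$ with $u^{*}(0)=u_{0}$. After subtracting its data, which lie in $\F \oplus \D$, we may assume $u_{0}=0$. Then $g_{j}(0)=0$ whenever $\kappa_{j}>\nu$. As $\kappa_{j} \neq \nu$, Lemma~\ref{lem:time} shows that $1_{\R_{+}}\cE(f,g) \in \oY$. This function has compact support in time, so also
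\[
z:=e^{-\eta^{m}t}\,1_{\R_{+}}\cE(f,g) \in \oY.
\]
The functions $z':=(1+W)^{-1}z$ and $v:=Rz'$ vanish for $t<0$, so $v(0)=0$. Moreover $Pv=z-(1-\Phi)z'$, which equals $z$ on $J$. Hence $u:=e^{\eta^{m}t}v|_{J} \in \U$ solves \eqref{eq:problem}.

(IV) \emph{Uniqueness.} Let $u \in \U$ have zero data. Then $v:=1_{\R_{+}}\cE(e^{-\eta^{m}t}u)$ lies in $\oU$, and $Pv=0$ for $t<T$. Therefore
\[
(1+W')v=RPv+(1-\Phi)v
\]
vanishes for $t<T$. By causality so does $v$, and $u=0$. \qed

\begin{remark}
The assumption $\kappa_{j} \neq \nu$ was used only in (III), to verify the hypothesis of Lemma~\ref{lem:time}(iii). If $\kappa_{j}=\nu$, then \eqref{eq:problem} is still uniquely solvable in $\U$ provided that the $j$-th compatibility condition is taken to be
\[
t^{-\kappa_{j}}(g_{j}-\cB_{j}u^{*}) \in L^{q}_{\mu}(J;L^{p}(\partial\dom;X))
\]
for some $u^{*} \in \U$ with $u^{*}(0)=u_{0}$. This condition is also necessary, as one may take $u^{*}=u$.
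\end{remark}

\end{document}
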